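\documentclass{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbar}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\Ra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quasiprojective groups and three-dimensional duality]{Quasiprojective three-manifold groups and three-dimensional Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all quasiprojective groups that are virtually $3$-manifold groups or virtually Poincar\'e duality groups of dimension three. The answer is the same for quasi-K\"ahler manifolds and for normal varieties. This completes a classification of Biswas and Mj and answers their remaining question. It also shows that quasiprojective $PD_3$ groups are Seifert $3$-manifold groups. The method proves that a torsion-free hyperbolic quasiprojective group is free or projective.
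\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The fundamental groups of smooth complex quasiprojective varieties are known as quasiprojective groups. Those of complements of closed analytic subsets in compact K\"ahler manifolds are known as quasi-K\"ahler groups. Their relation to $3$-manifold groups was studied in \cite{ds,ko1,bms,ko2} in the compact case and in \cite{dps,fs} in the open case. Biswas and Mj \cite{bm} proved that if a compact $3$-manifold has quasiprojective fundamental group, then the manifold is Seifert-fibered or the group is virtually free or virtually a surface group. They decided most of these cases, and asked about non-orientable Seifert-fibered manifolds \cite[Question 5.10]{bm}. In this paper we finish the classification and extend it to Poincar\'e duality groups of dimension three ($PD_3$ groups).

Our $3$-manifolds are compact, but {\bf may have boundary and need not be orientable}. An {\bf orbicurve} is a smooth connected complex algebraic curve with finitely many cone points. An {\bf orbicurve group} is the orbifold fundamental group of one. Finite groups count as virtually cyclic.

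\begin{theorem}[See Section \ref{end}]\label{main}
Suppose that $G$ has a subgroup of finite index which is a $3$-manifold group or a $PD_3$ group. The following are equivalent:
\begin{enumerate}
\item $G$ is quasiprojective;
\item $G$ is quasi-K\"ahler;
\item $G$ is the fundamental group of a normal complex algebraic variety;
\item $G$ is virtually abelian, or there is an exact sequence
$$1\Ra K\Ra G\Ra \Gamma\Ra 1$$
with $K$ virtually cyclic and $\Gamma$ an orbicurve group.
\end{enumerate}
\end{theorem}

Normality cannot be omitted from (3), as every finitely presented group is the fundamental group of an irreducible projective variety \cite{si}. Theorem \ref{list} gives the resulting list of $3$-manifold groups. Corollary \ref{seifert} answers the question of Biswas and Mj: a closed Seifert-fibered manifold has quasiprojective group exactly when the group is virtually abelian or the base orbifold is orientable.

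Wall's realization problem in dimension three asks whether every $PD_3$ group is a $3$-manifold group (see \cite{wall}). The answer is positive for quasiprojective groups.

\begin{theorem}[See Section \ref{end}]\label{pd}
A $PD_3$ group is quasiprojective if and only if it is the fundamental group of a closed flat $3$-manifold, or of a closed aspherical Seifert-fibered $3$-manifold with orientable base orbifold.
\end{theorem}

The argument of \cite{bm} rests on the largeness of $3$-manifold groups, which produces a pencil on a finite cover. We follow it in Section \ref{three}. It is not available for $PD_3$ groups, which are not known to have any proper subgroups of finite index. For these we obtain the pencil from the divisor at infinity (Theorem \ref{fiber}). This also gives the following.

\begin{theorem}[See Theorem \ref{hyp}]\label{hyp0}
A torsion-free Gromov hyperbolic quasiprojective group is either free or the fundamental group of a smooth projective variety.
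\end{theorem}

Theorem \ref{fiber} is related to the weak Lefschetz theorems of Nori \cite{nori} and Napier--Ramachandran \cite{nr}. Its closest predecessor is a theorem of Dingoyan \cite{din}, on curves of self-intersection zero whose fundamental group has image of infinite index in that of a compact surface. We too start from the $L^2$ Hodge index theorem. Our index is measured in the fundamental group of the \emph{complement} of the divisor, so the compact manifold may well be simply connected.

The other tools for $PD_3$ groups are:
\begin{enumerate}
\item The torus decomposition, and Castel's theorem on centralizers \cite{castel}.
\item Leeb's metrics of nonpositive curvature on graph manifolds \cite{leeb}.
\item When there is no divisor at infinity, arguments of Reznikov \cite{rez} and Kotschick \cite{ko1}, together with the failure of property (T).
\end{enumerate}
Rudd \cite{rudd}, using an idea of Bader and Sauer \cite{bs}, showed that residually finite $PD_3$ groups do not have property (T) and so are not K\"ahler. We cannot assume residual finiteness, and we include a proof of what we need along the same lines (Proposition \ref{T}). Our contribution for $PD_3$ groups is the non-compact case.

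\section{Preliminaries}

\subsection{Three-manifold groups and $PD_3$ groups}

A group is {\bf large} if a subgroup of finite index surjects onto a non-abelian free group. The following facts can be found in \cite{afw}. Item (2) depends on Geometrization and the work of Agol and Wise.

\begin{theorem}\label{facts}
Let $G=\pi_1(M)$ be a $3$-manifold group.
\begin{enumerate}
\item $G$ is virtually torsion-free, and its finitely generated subgroups are finitely presented. If $M$ is orientable and $G$ is one-ended, then $G$ is torsion-free.
\item $G$ is large, virtually abelian, or virtually a lattice in $Nil$ or $Sol$.
\item Let $M$ be orientable and $G$ torsion-free. A finitely generated normal subgroup $N$ such that $G/N$ is not virtually cyclic is cyclic \cite[Theorem 11.1]{hempel}.
\item If $G$ contains $\Z\times\Z/m$ with $m\geq2$, then $\Z\times\Z/2$ is a free factor of $G$ (Epstein; see \cite[Ch.~9]{hempel}).
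\item If $M$ is an orientable irreducible graph manifold with nonempty incompressible boundary, then $G$ acts freely and cocompactly by isometries on a proper CAT(0) space \cite{leeb}.
\end{enumerate}
\end{theorem}

A $PD_3$ pair of groups is called {\bf Seifert} if it comes from a Seifert-fibered manifold and its boundary tori. This includes every orientable $PD_3$ pair with toral boundary whose group is virtually $\Z^2$. The torus decomposition below is due to Kropholler, Dunwoody--Swenson and Castel. The assertion on centralizers is Castel's.

\begin{theorem}[{\cite{castel}; see also \cite[Section 4]{wall}}]\label{jsj}
Let $G$ be a finitely presented orientable $PD_3$ group that is not a $3$-manifold group. Then $G$ is the fundamental group of a finite graph of groups, possibly a single vertex, such that:
\begin{enumerate}
\item the edge groups are $\Z^2$, and each vertex group forms with its incident edge groups an orientable $PD_3$ pair, which is Seifert or atoroidal;
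\item the centralizer of a nontrivial element is infinite cyclic, or is conjugate into an edge group or a Seifert vertex group.
\end{enumerate}
\end{theorem}

\subsection{Pencils and logarithmic forms}

We write a quasi-K\"ahler manifold as $X=\bbar X\setminus D$, with $\bbar X$ compact K\"ahler and $D$ a divisor with simple normal crossings. The next notion lets us treat (2) and (3) of Theorem \ref{main} together.

\begin{defn}
A {\bf model} for $G$ consists of a connected quasi-K\"ahler manifold $X$, a family $\cZ$ of connected compact analytic subsets of $X$, and a surjection $\rho:\pi_1(X)\to G$ whose kernel is normally generated by the images of the groups $\pi_1(Z)$, $Z\in\cZ$.
\end{defn}

A quasi-K\"ahler group has a model with $\cZ$ empty. For a normal variety $X_0$, take a proper birational map $X\to X_0$ with $X$ smooth and quasiprojective, and let $\cZ$ consist of its fibers. These are connected, and a covering of $X$ descends to $X_0$ exactly when it is trivial over every fiber. So we get a model for $\pi_1(X_0)$.

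A subgroup of finite index in $G$ has a model on the corresponding cover of $X$. If the subgroup is normal, we choose the compactification so that the deck group acts on it.

A {\bf pencil} is a holomorphic surjection $f:X\to C$ onto a smooth algebraic curve which extends to suitable compactifications and has connected general fiber $F$.

\begin{lemma}\label{pencil}
Suppose that a pencil $f:X\to C$ on a model for $G$ is constant on each $Z\in\cZ$. Then $N=\rho(\pi_1(F))$ is a finitely generated normal subgroup, and $f$ identifies $G/N$ with the group of an orbicurve with underlying curve $C$.
\end{lemma}

\begin{proof}
The sequence $\pi_1(F)\to\pi_1(X)\to\pi_1^{orb}(C)\to1$ is exact, the cone points being given by the multiple fibers \cite{cat,bm}. Each $Z$ lies over a point, so the image of $\pi_1(Z)$ is trivial or lies in the group of a cone point. Killing these images only lowers the orders of the cone points.
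\end{proof}

\begin{theorem}[{\cite[Section V]{ar}}]\label{arapura}
Let $X$ be quasi-K\"ahler. Let $S$ be a subtorus of positive dimension in $\operatorname{Hom}(\pi_1(X),\C^*)$ such that $H^1(X,\C_\chi)\ne0$ for all $\chi\in S$. Then all the characters in $S$ are pulled back by one pencil $X\to C$, where $C$ has negative Euler characteristic.
\end{theorem}

\begin{theorem}[\cite{an}]\label{sol}
A polycyclic group which is quasi-K\"ahler, or is the fundamental group of a normal variety, is virtually nilpotent.
\end{theorem}

By Deligne's theorem \cite{de}, holomorphic forms on $X$ with logarithmic poles along $D$ are closed and inject into cohomology, and
$$H^1(X,\C)=H^0(\bbar X,\Omega^1(\log D))\oplus\bbar{H^0(\bbar X,\Omega^1)}.$$
Given a model, let $\mathcal A$ be the space of logarithmic $1$-forms whose restriction to the smooth locus of every $Z\in\cZ$ is zero. Let $\mathcal B\subset\mathcal A$ consist of those without poles.

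\begin{lemma}\label{forms}
We have $H^1(G,\C)=\mathcal A\oplus\bbar{\mathcal B}$. Suppose that $\alpha,\alpha'\in\mathcal A$ satisfy $\alpha\wedge\alpha'=0$. Then $[\alpha]\cup[\alpha']=0$ in $H^2(G,\C)$. If moreover $\alpha,\alpha'$ are linearly independent, then $G$ is not nilpotent of class at most two.
\end{lemma}

\begin{proof}
Suppose that $\alpha+\bbar\beta$ has no periods on $Z$. Hodge theory on resolutions of the components of $Z$ shows that $\alpha$ and $\beta$ both vanish on $Z$. Conversely, if they vanish there, their local primitives are locally constant on $Z$. This proves the first claim.

Let $e,e'$ be elements of a complex nilpotent Lie algebra. The connection $d-\alpha e-\alpha'e'$ is flat, and its horizontal sections are locally constant on each $Z$. So its monodromy is a representation of $G$, given modulo commutators by the periods of $\alpha e+\alpha'e'$. Taking the standard generators of the Heisenberg algebra shows that the cup product vanishes. If $\alpha,\alpha'$ are independent, take the generators of the free nilpotent algebra of class three. The monodromy group then has two elements that are independent modulo commutators, so it has class three.
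\end{proof}

\section{Virtual three-manifold groups}\label{three}

An infinite orbicurve group $\Gamma$ acts faithfully and properly on $\Omega=\C$ or on the unit disk $\Omega=\D$, with quotient the orbicurve.

\begin{prop}\label{realize}
A finitely generated group satisfying condition (4) of Theorem \ref{main} is quasiprojective.
\end{prop}

\begin{proof}
It is enough to find a holomorphic action of $G$ on a simply connected manifold $\til Y$ and a normal subgroup $G_1$ of finite index, acting freely and properly, such that $Y=\til Y/G_1$ is quasiprojective and $G/G_1$ acts on it algebraically. Indeed, by Serre's theorem $G/G_1$ acts freely on a simply connected smooth projective variety $W$, and $(Y\times W)/(G/G_1)$ has fundamental group $G$ (compare \cite[Lemma 3.6]{bm}).

If $G$ is virtually abelian, take $G_1=\Z^k$. The extension class dies in $H^2(G/G_1,\Q^k)=0$. So $G$ acts affinely on $\C^k$ with $G_1$ acting by integer translations, and $Y=(\C^*)^k$ works.

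Otherwise $\Gamma$ is infinite. Choose a characteristic subgroup $A$ of finite index in $K$ which is trivial or infinite cyclic. Extensions of free groups and surface groups with finite kernel split over a subgroup of finite index. Hence $\bbar G=G/A$ has a normal subgroup $\Gamma_1$ of finite index that centralizes $A$ and maps isomorphically onto a torsion-free subgroup of $\Gamma$. Let $G_1\subset G$ be its preimage and put $C_1=\Omega/\Gamma_1$. If $A=1$, take $Y=C_1$.

Let $A=\Z$, with $\bbar G$ acting by the character $\epsilon$. Put $\mathcal M=\mathcal O(\Omega)$ if $C_1$ is compact and $\mathcal M=\Q$ otherwise, with the action twisted by $\epsilon$. Then $H^2(\Gamma_1,\mathcal M)=0$: in the first case it equals $H^2(C_1,\mathcal O)$, and in the second $\Gamma_1$ is free. By transfer, $H^2(\bbar G,\mathcal M)=0$. So $G$ embeds in $\mathcal M\rtimes\bbar G$ and acts on $\Omega\times\C$ by
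\begin{equation}\label{action}
g(z,t)=(gz,\ \epsilon(g)t+c_g(gz)),\qquad c_g\in\mathcal M,
\end{equation}
with $A$ acting by integer translations.

If $C_1$ is compact, $Y=(\Omega\times\C)/G_1$ is a principal $\C^*$-bundle over $C_1$. The action of $G/G_1$ extends to the associated ${\mathbb P}^1$-bundle, so everything is algebraic by GAGA. If $C_1$ is not compact, replace $G_1$ by $\{g\in G_1: c_g\in\Z\}$, which is again normal of finite index in $G$. Then $Y$ is the product of a curve with $\C^*$, and $G$ acts algebraically on both factors.
\end{proof}

\begin{theorem}\label{manifold}
Theorem \ref{main} holds if $G$ is virtually a $3$-manifold group.
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3), and (4) implies (1) by Proposition \ref{realize}. Assume (2) or (3), and fix a model $X$. We may suppose that $G$ is not virtually abelian. By Theorems \ref{facts}(2) and \ref{sol}, there are two cases. In each, $X_1$ denotes the cover of $X$ corresponding to $G_1$.

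\smallskip\noindent{\bf Case 1:} $G$ has a normal subgroup $G_1$ of finite index which is a lattice in the Heisenberg group. Then $b_1(G_1)=2$ and the cup product on $H^1(G_1,\C)$ is zero. Apply Lemma \ref{forms} to $X_1$. If $\dim\mathcal A=2$, the wedge product of a basis is an exact logarithmic form, hence zero. This is impossible as $G_1$ has class two.

So $\mathcal A=\mathcal B$ is a line, preserved by $G/G_1$. Therefore $G$ preserves an orientation of $H^1(G_1,\R)$. The quotient of $G$ by the center of $G_1$ has a normal subgroup $\Z^2$ of finite index, on which it acts with determinant one. It thus acts properly and cocompactly on $\C$ by orientation-preserving isometries. The image is an orbicurve group, and the kernel in $G$ is virtually cyclic.

\smallskip\noindent{\bf Case 2:} $G$ is large. Choose a torsion-free normal subgroup $G_1$ of finite index which is the group of an orientable $3$-manifold and surjects onto a non-abelian free group. Theorem \ref{arapura}, applied to the characters of this free group, gives a pencil $f:X_1\to C$.

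The pencil is constant on each $Z$ in the model for $G_1$. Otherwise $\pi_1(Z)$ would map onto a subgroup of finite index in $\pi_1(C)$, and infinitely many characters of $\pi_1(C)$ would be trivial on that subgroup. By Lemma \ref{pencil}, $\Gamma_1=G_1/N$ is a lattice in $\operatorname{Aut}(\D)$. By Theorem \ref{facts}(3), $N$ is cyclic. Since $\Gamma_1$ has no nontrivial cyclic normal subgroup, $N$ is the largest cyclic normal subgroup of $G_1$. So it is normal in $G$.

Let $\til X\to X$ be the cover with deck group $G$. Let $C^\circ\subset C$ be a cofinite set, without cone points, over which $f$ is a smooth fiber bundle. Let $\D^\circ\subset\D$ be its preimage. Over $C^\circ$ the map $f$ lifts to a $G_1$-equivariant holomorphic map onto $\D^\circ$. The lift is bounded, so it extends to $\til f:\til X\to\D$. Its fibers over $\D^\circ$ are the $N$-covers of fibers of $f$.

For $g\in G$ the function $\til f\circ g$ is $N$-invariant. It therefore induces a bounded holomorphic function on each of these fibers of $f$, and such a function is constant. So $\til f\circ g=\phi_g\circ\til f$ for a bounded holomorphic function $\phi_g$ on $\D^\circ$, which extends to a map $\D\to\D$. Then $g\mapsto\phi_g$ is a homomorphism $G\to\operatorname{Aut}(\D)$ extending $G_1\to\Gamma_1$. Its image is a lattice, and its kernel contains $N$ with finite index.
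\end{proof}

\subsection{Refinements and consequences}

\begin{cor}\label{seifert}
Let $M$ be a closed Seifert-fibered $3$-manifold with base orbifold $B$. Then $G=\pi_1(M)$ is quasiprojective if and only if $G$ is virtually abelian or $B$ is orientable.
\end{cor}

\begin{proof}
Assume that $G$ is not virtually abelian. Then the fiber subgroup $A$ is infinite cyclic, and either $B$ is hyperbolic or $M$ is a Nil manifold. If $B$ is orientable, condition (4) holds.

Conversely, let $K$ and $\Gamma$ be as in (4). If $B$ is hyperbolic, neither $G/A$ nor $\Gamma$ has a nontrivial virtually cyclic normal subgroup. In the Nil case $K$ and $A$ are commensurable, and neither quotient has a nontrivial finite normal subgroup. In both cases $K=A$, so $\pi_1^{orb}(B)\cong\Gamma$. The orientation character of a closed aspherical $2$-orbifold is the action of its group on $H^2$ of a normal orientable surface subgroup of finite index. Hence $B$ is orientable.
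\end{proof}

Both answers thus occur in \cite[Question 5.10]{bm}. A non-orientable circle bundle over a closed orientable hyperbolic surface has quasiprojective group. The product of a circle with a closed non-orientable hyperbolic surface does not.

\begin{theorem}\label{list}
A group is both quasiprojective and a $3$-manifold group if and only if it is one of the following:
\begin{enumerate}
\item[(a)] a virtually abelian $3$-manifold group;
\item[(b)] a free product of finitely many cyclic groups;
\item[(c)] the group of a compact hyperbolic orbicurve with an even number (possibly zero) of cone points, all of order two;
\item[(d)] an extension $1\to\Z\to G\to\Gamma\to1$, with $\Gamma$ an infinite orbicurve group, in which the preimage of the group of each cone point is infinite cyclic or infinite dihedral.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=\pi_1(M)$ be quasiprojective and not virtually abelian, and take $K,\Gamma$ as in (4). Then $\Gamma$ is infinite.

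Suppose that $K=1$. A non-compact orbicurve gives (b). If the orbicurve is compact, $G$ is one-ended, so the kernel of the orientation character $w$ of $M$ is torsion-free. Hence each cone point has order two, and its generator $x_j$ has $w(x_j)=-1$. The product of the $x_j$ is a product of commutators, so their number is even.

Suppose that $K\neq1$. A group with a nontrivial finitely generated normal subgroup of infinite index is not a nontrivial free product. By Theorem \ref{facts}(4), $G$ contains no $\Z\times\Z/m$ with $m\geq 2$. Now $K$ has finitely many conjugacy classes of torsion elements. So the centralizer in $G$ of such an element maps onto a subgroup of finite index in $\Gamma$, and contains an element of infinite order. It follows that $K$ is torsion-free, that is, $K=\Z$. The preimage of the group of a cone point is two-ended and has no nontrivial finite normal subgroup. This gives (d).

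All the listed groups are quasiprojective by Proposition \ref{realize}. Those in (b) are groups of connected sums of lens spaces and copies of $S^1\times S^2$. In (c), let $G$ act on $\D\times\R$, the action on $\R$ being a character that takes the value $-1$ on each $x_j$. In (d), use formula \eqref{action} on $\Omega\times\R$ with $\mathcal M=C^\infty(\Omega,\R)$, whose higher cohomology vanishes.

Both actions are proper. A nontrivial element with a fixed point rotates the base and reverses the line over the center of rotation. So the points with nontrivial stabilizer form a discrete set. Its complement is simply connected, and the quotient of the complement is a $3$-manifold with group $G$. Now take a compact core.
\end{proof}

\begin{eg}
Let $\sigma$ be the hyperelliptic involution of a surface $\Sigma$ of genus two. Divide $\Sigma\times[-1,1]$ by $(\sigma,-1)$ and remove open cones about the six singular points. The resulting $3$-manifold has the group
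$$\langle x_1,\dots,x_6\mid x_1^2,\dots,x_6^2,\ x_1\cdots x_6\rangle .$$
By Serre's construction this group is even projective. It is infinite and has torsion. So \cite[Theorem 1]{ko2} and \cite[Proposition 5.5]{bm} should be read as excluding manifolds with two-sided projective planes.
\end{eg}

\section{Divisors at infinity}

Let $(\bbar X,\omega)$ be compact K\"ahler of dimension $n\geq2$ and let $X=\bbar X\setminus D$. Fix a connected component $E$ of $D$, with irreducible components $E_i$. Let $V=\bigcup V_i$ be a regular neighborhood of $E$ made of compatible tubular neighborhoods $V_i$ of the $E_i$. Put $V^*=V\setminus E$. For positive real numbers $a_i$ write $E_a=\sum a_iE_i$. We normalize $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bbar\partial$.

\subsection{Pluriharmonic functions with a pole}

\begin{lemma}\label{green}
Let $(Y,\omega_Y)$ be a connected complete K\"ahler manifold of dimension $n\geq 2$ and infinite volume. Let $E_a=\sum a_iE_i$, $a_i>0$, be a divisor with compact support $E$, such that $E_a^2\cdot\omega_Y^{n-2}\geq0$. Then there is a pluriharmonic function $u$ on $Y\setminus E$ such that:
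\begin{enumerate}
\item $u+\sum a_i\log|s_i|^2$ is smooth near $E$, where $s_i$ is a local equation of $E_i$;
\item outside any neighborhood of $E$, the function $u$ is bounded above and $e^u|du|^2$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose metrics on the bundles $\mathcal O(E_i)$ for which the canonical sections satisfy $|s_i|\leq1$, with equality outside a compact set. Put $\lambda=-\sum a_i\log|s_i|^2\geq0$. The form $dd^c\lambda$ on $Y\setminus E$ extends to a smooth form $\theta$ with compact support, representing the class of $E_a$.

Let $\Lambda$ be the trace with respect to $\omega_Y$ and put $\Delta=\Lambda dd^c$. Normalize the norm of $1$-forms so that $\int\psi\Delta v=-\int\langle d\psi,dv\rangle$. For $v$ smooth with compact support and $\beta=\theta+dd^cv$, Stokes' theorem gives
\begin{equation}\label{index}
\|\Lambda\beta\|^2_{L^2}-\|\beta\|^2_{L^2}=n(n-1)\int\beta^2\wedge\omega_Y^{n-2}=n(n-1)\,E_a^2\cdot\omega_Y^{n-2}\geq0 .
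\end{equation}
The same computation gives $\|dd^cv\|_{L^2}=\|\Delta v\|_{L^2}$. By completeness $\Delta$ is essentially self-adjoint, so \eqref{index} holds for every $v$ in its domain.

For $\eps>0$ put $v_\eps=(\eps-\Delta)^{-1}\Lambda\theta$. Then $\Lambda(\theta+dd^cv_\eps)=\eps v_\eps$. As the volume is infinite, $\Delta$ has no kernel in $L^2$. So $\eps v_\eps\to0$ in $L^2$ by the spectral theorem, and in $C^\infty_{loc}$ by elliptic regularity. By \eqref{index},
\begin{equation}\label{tozero}
\theta+dd^cv_\eps\Ra0\quad\text{in }L^2 .
\end{equation}

We now normalize $v_\eps$, as in the construction of Green's functions by Li and Tam \cite{lt}. Off $E$ we have $(\eps-\Delta)(\lambda+v_\eps)=\eps\lambda\geq0$. The negative part of $\lambda+v_\eps$ vanishes near $E$ and lies in the Sobolev space $W^{1,2}(Y)$. Testing against it gives $\lambda+v_\eps\geq0$.

Fix a relatively compact open set $O$ containing the support of $\lambda$. Outside $O$ we have $v_\eps\geq0$ and $\Delta v_\eps=\eps v_\eps$. Put $m_\eps=\max_{\partial O}v_\eps$ and $w_\eps=v_\eps-m_\eps$. Testing against the positive part of $w_\eps$ on $Y\setminus O$ shows that $w_\eps\leq0$ there.

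The functions $\Delta w_\eps$ are bounded in $C^\infty_{loc}$ as $\eps\to0$. So the maximum principle bounds $w_\eps$ from above on $O$ as well, uniformly in $\eps$. Each $w_\eps$ vanishes at a point of $\partial O$. By Harnack's inequality, a subsequence converges in $C^\infty_{loc}$ to a function $w$. By \eqref{tozero}, $u=\lambda+w$ is pluriharmonic off $E$. It satisfies (1), and $u\leq0$ outside $O$.

Finally let $\zeta\geq0$ be smooth, zero near $\bbar O$ and one outside a compact set. Outside $O$ the function $\psi=e^{w_\eps}-e^{-m_\eps}$ satisfies $0\leq\psi\leq\min(e^{w_\eps},v_\eps)$. Testing $\Delta w_\eps\geq0$ against $\zeta^2\psi$ and using the Cauchy--Schwarz inequality gives
$$\int\zeta^2e^{w_\eps}|dw_\eps|^2\leq4\int|d\zeta|^2 .$$
Fatou's lemma completes the proof of (2).
\end{proof}

\subsection{A fibration theorem}

\begin{theorem}\label{fiber}
Suppose that the image $P$ of $\pi_1(V^*)$ has infinite index in $\pi_1(X)$, and that $E_a^2\cdot\omega^{n-2}\geq0$ for some positive numbers $a_i$. Then $E$ is the support of a fiber of a holomorphic map, with connected fibers, from $\bbar X$ onto a compact curve.
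\end{theorem}

\begin{proof}
{\bf Step 1: a foliation near $E$.} Let $\pi:Y^*\to X$ be the cover corresponding to $P$. One component of $\pi^{-1}(V^*)$ maps isomorphically onto $V^*$. We identify it with $V^*$ and put $Y=Y^*\cup_{V^*}V$.

Take a complete K\"ahler form $\omega_X=\omega+dd^c\varphi$ of Poincar\'e type on $X$. Here $\varphi=-\delta\sum\log(-\log|s_j|^2)$, summed over the components of $D$, tends to $-\infty$ along $D$. Pull $\omega_X$ back to $Y^*$. On the sheet $V^*$, replace $\varphi$ by the regularized maximum of $\varphi$ and a very negative constant. We obtain a complete K\"ahler form $\omega_Y$ on $Y$, of infinite volume and cohomologous to $\omega$ on $V$.

Apply Lemma \ref{green}, and let $r$ be the restriction to $V^*$ of the resulting function. Because of its poles, $\partial r$ has no zeros near $E$. After subtracting a constant from $r$, we find a neighborhood $U\Subset V$ of $E$ such that $r$ is a proper submersion from $U^*=U\setminus E$ onto $(0,\infty)$. Each component of $U$ meets $E$, as $r$ has no local maximum in $U^*$. So $U$ and $U^*$ are connected.

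Let $\til U$ be the universal cover of $U^*$ and put $\Pi=\pi_1(U^*)$. There is a holomorphic submersion $\Phi:\til U\to\{\operatorname{Re}>0\}$ with real part $r$. For $p\in\Pi$ we have $\Phi\circ p=\Phi+\sqrt{-1}\,\tau(p)$, where $\tau:\Pi\to\R$ is a homomorphism that is nonzero on meridians. The two coordinate vector fields of the half-plane lift to $\Pi$-invariant vector fields on $\til U$. Since $r$ is proper on $U^*$, their flows trivialize $\Phi$. In particular the fibers of $\Phi$ are connected.

\smallskip\noindent{\bf Step 2: a function constant on the leaves.} Call a component of $\pi^{-1}(U^*)$ \emph{outer} if it is not the one contained in $V\subset Y$. Outer components are disjoint from $V$. We also write $r$ for $r\circ\pi$ on them. Choose a smooth function $\kappa\geq0$ that is zero on $(0,1]$ and one on $[2,\infty)$. On every outer component add to $\omega_Y$ the closed semipositive form $\kappa(r)\,dr\wedge d^cr$. The new form is again complete K\"ahler of infinite volume, and is unchanged on $V$. Let $u$ be the function given by Lemma \ref{green} for this new metric.

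Let $U'$ be an outer component. The form $\eta=e^udu\wedge d^cu$ is closed and semipositive. By Lemma \ref{green}(2),
\begin{equation}\label{finite}
\int_{U'}\eta\wedge\omega_X^{n-1}<\infty,\qquad
\int_{U'\cap\{r>2\}}\eta\wedge dr\wedge d^cr\wedge\omega_X^{n-2}<\infty .
\end{equation}
By the first bound, summing $\eta|_{U'}$ over the sheets gives a closed positive current $T$ on $U^*$. Let $\nu$ be the image under $r$ of the measure $T\wedge dr\wedge d^cr\wedge\omega_X^{n-2}$. For a test function $\psi$ on $(0,\infty)$,
$$\int\psi'\,d\nu=\big\langle T,\ d(\psi(r)\,d^cr\wedge\omega_X^{n-2})\big\rangle=0 .$$
So $\nu$ is a multiple of Lebesgue measure. By the second bound in \eqref{finite}, $\nu=0$. Hence $\partial u\wedge\partial r=0$ on $U'$.

Write $U'=\til U/\Pi'$. On $\til U$ we then have $u=h\circ\Phi$, with $h$ harmonic and invariant under translation by $\sqrt{-1}\,\tau(\Pi')$. The function $h$ is not constant, since $u$ is real analytic and has a pole.

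\smallskip\noindent{\bf Step 3: $\tau(\Pi)$ is discrete.} Suppose that it is dense. Then $\tau(\Pi')$ is dense too, for every outer component. For otherwise we could choose $p_k\in\Pi$, in distinct cosets of $\Pi'$, with $\tau(p_k)\to0$. Let $B\subset\til U$ be a small closed ball. The balls $p_kB$ have disjoint images in $U'$, and $u\circ p_k\to u$ smoothly on $B$. This contradicts the first bound in \eqref{finite}.

So $h$ depends only on the real part, and $u=br+b'$ on $U'$ for constants $b,b'$. As $u$ is nonconstant and bounded above on $U'$, we have $b<0$.

Lift $u$ to a function $\til u$ on the universal cover $\til X$, so that $Y^*=\til X/P$. Let $U_0\subset\til X$ be a component of the preimage of $U^*\subset V\subset Y$. For $g\notin P$, the set $gU_0$ covers an outer component. So on $U_0$ the function $\til u\circ g$ is an affine function of $r$ with negative slope.

Fix $k\notin P$. As $P$ has index greater than two, there is $g\notin P$ with $kg\notin P$. Then $\til u\circ kg=c\,\til u\circ g+c'$ on $U_0$, with $c>0$. By analytic continuation $\til u\circ k=c\,\til u+c'$ on all of $\til X$. But on $U_0$ the left side is bounded above and the right side is not.

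\smallskip\noindent{\bf Step 4: the fibration.} We now have $\tau(\Pi)=t\Z$ with $t>0$. The function $\exp(-2\pi\Phi/t)$ descends to $U^*$. It extends to a proper holomorphic map $q:U\to\D$ with connected fibers and $q^{-1}(0)=E$.

The fibers of $q$ are disjoint homologous connected divisors in $\bbar X$. On a compact K\"ahler manifold, three such divisors are contracted by a holomorphic map $f$, with connected fibers, onto a curve \cite{pe}. We take $q^*(0)$ as one of the three. Being homologous, all the fibers of $q$ are contracted. So $f|_U$ is the composite of $q$ with a nonconstant holomorphic map. Thus $E$ is open and closed in its fiber, and equals it.
\end{proof}

\subsection{Meridians}

The {\bf commuting graph} of a group has the nontrivial elements as vertices, with an edge joining two that commute. The group acts on it by conjugation. The use of translation lengths below is modelled on the obstructions to nonpositive curvature for graph manifolds, as in \cite{leeb}.

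\begin{prop}\label{meridian}
Let $\rho:\pi_1(X)\to G$ be a surjection that kills no meridian of $E$, and put $P=\rho(\pi_1(V^*))$.
\begin{enumerate}
\item $P$ stabilizes a component of the commuting graph of $G$.
\item Suppose that $P$ has infinite index in $G$, and acts on a complete CAT(0) space so that all its nontrivial elements are hyperbolic isometries. Then the conclusion of Theorem \ref{fiber} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $V_i\setminus D$ is an oriented punctured-disk bundle, so the meridian $\mu_i$ of $E_i$ is central in its fundamental group. The universal cover of $V^*$ is covered by the components of the preimages of the sets $V_i\setminus D$. Each component determines a conjugate of a meridian, and components that meet determine commuting elements. By connectedness, the images under $\rho$ of all these conjugates lie in one component of the commuting graph. They are permuted by $P$.

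(2) Let $a_i>0$ be the translation length of $\rho(\mu_i)$. The minimal set of this isometry is a product with a line. Its centralizer preserves the product and acts on the line by translations \cite[II.6.8]{bh}. This gives a homomorphism $\phi_i:\pi_1(V_i\setminus D)\to\R$ with $\phi_i(\mu_i)=a_i$, such that $|\phi_i(\gamma)|$ is at most the translation length of $\rho(\gamma)$.

Let $J$ run over the components of the sets $E_j\cap V_i$, $j\neq i$, and let $\mu_J$ be their meridians. Then $|\phi_i(\mu_J)|\leq a_j$ for $J\subset E_j$. The Gysin sequence of $(V_i,V_i\setminus D)$ gives
$$a_i[E_i]+\sum_J\phi_i(\mu_J)[J]=0\quad\text{in }H^2(V_i,\R).$$
Multiply by $\omega^{n-2}$ and integrate over $E_i$. As each $J\cap E_i$ has positive volume, we get $E_a\cdot E_i\cdot\omega^{n-2}\geq0$. Hence $E_a^2\cdot\omega^{n-2}\geq0$. The image of $\pi_1(V^*)$ has infinite index in $\pi_1(X)$ because $P$ has infinite index in $G$. So Theorem \ref{fiber} applies.
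\end{proof}

In a torsion-free hyperbolic group, maximal abelian subgroups are malnormal. So the next theorem contains Theorem \ref{hyp0}, the abelian case of which is trivial.

\begin{theorem}\label{hyp}
Let $G$ be a non-abelian torsion-free group whose maximal abelian subgroups are malnormal. Let $X=\bbar X\setminus D$ be quasi-K\"ahler and $\rho:\pi_1(X)\to G$ a surjection. Then $\rho$ factors through $\pi_1(\bbar X)$, or through the orbifold group of the base of a pencil on $X$. If $\rho$ is an isomorphism, then $G\cong\pi_1(\bbar X)$ or $G$ is free.
\end{theorem}

\begin{proof}
We may assume $n\geq2$. Delete from $D$ the components whose meridians are killed by $\rho$. Then $\rho$ extends to the enlarged manifold $X'$. If no component remains, we are done.

Otherwise choose $E$ in the remaining divisor. The components of the commuting graph are the maximal abelian subgroups with the identity removed. By Proposition \ref{meridian}(1) and malnormality, $P$ is abelian. It is finitely generated, so it acts freely by translations on a Euclidean space. The group $G$ has no nontrivial abelian normal subgroup, so $P$ has infinite index.

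By Proposition \ref{meridian}(2), $E$ is a fiber. Nearby fibers lie in $V^*$. So the image in $G$ of the group of a general fiber is a normal subgroup contained in $P$, and is trivial. Hence $\rho$ factors through the orbifold group of the base. If $\rho$ is an isomorphism, Lemma \ref{pencil} applied to $X'$ shows that $G$ is the group of a non-compact orbicurve. Being torsion-free, it is free.
\end{proof}

\section{Poincar\'e duality groups}

In Sections \ref{centr} and \ref{compact}, $G$ is a finitely presented orientable $PD_3$ group.

\subsection{Centralizers}\label{centr}

\begin{lemma}\label{cluster}
Suppose that $G$ is not a $3$-manifold group. Then the stabilizer of any component $\mathcal C$ of its commuting graph embeds in the group of a manifold as in Theorem \ref{facts}(5).
\end{lemma}

\begin{proof}
We allow $T^2\times[0,1]$ as such a manifold. Suppose first that all elements of $\mathcal C$ have cyclic centralizers. Then adjacent elements have the same centralizer, so $\mathcal C\cup\{1\}$ is an infinite cyclic group equal to its own centralizer. Its normalizer is torsion-free and virtually cyclic, hence cyclic.

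Otherwise let $\mathcal T$ be the Bass--Serre tree of Theorem \ref{jsj}. Let $\mathcal T^\circ$ be the space obtained by removing the non-Seifert vertices. Such vertices exist, since otherwise gluing the Seifert pieces would realize $G$ by a $3$-manifold. So the stabilizer of a component of $\mathcal T^\circ$ is an edge group, or the group of a graph manifold with nonempty incompressible boundary. It suffices to attach such a component to $\mathcal C$ equivariantly.

Let $h\neq1$ have non-cyclic centralizer $C(h)$. Then $C(h)$ fixes a point $p\in\mathcal T^\circ$. We claim that $h$ does not fix two edges at a non-Seifert vertex $v$. Suppose it does. Let $e$ be the first edge from $v$ towards $p$, and let $e'\neq e$ be an edge at $v$ fixed by $h$. The group $S=G_{e'}\cong\Z^2$ lies in $C(h)$, so it fixes $e$.

The cover of the vertex pair corresponding to $S$ thus has two boundary tori, while $H_2(S,\Z)=\Z$. So its relative $H_3$ is nonzero. By duality $H^0(G_v,\Z[G_v/S])\neq0$, so $S$ has finite index in $G_v$. Then $v$ is Seifert, a contradiction.

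It follows that the fixed set of $h$ meets exactly one component $c(h)$ of $\mathcal T^\circ$. Two commuting elements $h,h'$ with non-cyclic centralizers both lie in $C(h)$, so $c(h)=c(h')$. The interior vertices of a shortest path in the commuting graph have non-abelian centralizers. Hence $c$ is constant on the elements of $\mathcal C$ where it is defined.
\end{proof}

\subsection{Compact models}\label{compact}

The ultraproduct argument in the next proof comes from \cite{bs}, and its combination with duality from \cite{rudd}. We use a Bernoulli action in place of finite covers.

\begin{prop}\label{T}
$G$ does not have property (T).
\end{prop}

\begin{proof}
Suppose it does. Choose a $K(G,1)$ with one vertex and finite skeleta. For an isometric Banach $G$-module $B$, give the cellular chain groups $C_j(B)=B^{r_j}$ the sum norm. If $B$ is an $L^1$-space, then $H^1(G,B)=0$ by the fixed point theorem of \cite{bgm}. So $H_2(G,B)=0$ by duality.

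There is a constant $c$ such that
\begin{equation}\label{fill}
\operatorname{dist}(b,\partial C_3(B))\leq c\,\|\partial b\|
\end{equation}
for all $L^1$-modules $B$ and all $b\in C_2(B)$. Otherwise there would be chains $b_k\in C_2(B_k)$ at distance one from the boundaries, with $\|b_k\|\leq2$ and $\|\partial b_k\|\to0$. They would define a cycle that is not a boundary over the ultraproduct of the $B_k$, which is again an $L^1$-space. By \eqref{fill}, $\partial C_2(B)$ is closed, and each $z$ in it bounds a chain of norm at most $2c\|z\|$.

Take $B=\ell^1(G)$ and use the density of finite chains in $C_3(B)$. We see that finite real $1$-cycles in the universal cover have finite fillings of linear size. So $G$ is hyperbolic \cite[Theorem 7]{min}. As it is non-elementary, there are nontrivial normal subgroups $N$ whose shortest nontrivial element has arbitrarily large word length $L$ \cite{osin}.

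Put $Q=G/N$. A shortest element gives an isometrically embedded loop $z$ of length $L$ in the Cayley graph of $Q$. Let $x,y$ be the distance functions, truncated at $L$, from two vertices of $z$ at distance $\lfloor L/4\rfloor$. On the $Q$-cover of $K(G,1)$ define a finitely supported $1$-cochain by
$$\alpha(e)=\tfrac12\big(x(e_+)+x(e_-)\big)\big(y(e_+)-y(e_-)\big).$$
Its value on a loop is the signed area enclosed by the image of the loop under $(x,y)$. Hence $|\delta\alpha|\leq R^2$, where $R$ is the maximal length of a relator. The image of $z$ is, up to bounded error at the corners, a square of side $\sqrt2L/4$. So $|\alpha(z)|=L^2/8+O(L)$.

Label the cells of each orbit by $Q$. Let $S\subset Q$ be a finite set containing the labels of the supports of $z$, $\alpha$ and $\delta\alpha$. In the Bernoulli shift $\Xi=[0,1]^Q$ let
$$A=\{\xi:\ \xi(1)>\xi(s)\text{ for all }s\in S^{-1}S\setminus\{1\}\}.$$
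This set has positive measure $|A|$, and the sets $sA$, $s\in S$, are disjoint. Define equivariant maps $\iota:\R Q\to L^1(\Xi)$ and $\sigma:L^1(\Xi)\to\R^Q$ by $\iota(q)=1_{qA}/|A|$ and $\sigma(h)(q)=\int_{qA}h$. Then $\sigma\iota z=z$ on cells with label in $S$, and $\sum_{s\in S}|\sigma(h)(s)|\leq\|h\|_1$.

The cycle $\iota z$ has coefficients in $L^2(\Xi)$, and $H^1(G,L^2(\Xi))=0$ by property (T). By Hilbert space duality, $\iota z$ is a limit of boundaries in $L^2$, hence in $L^1$. So $\iota z=\partial b$ with $b\in C_2(L^1(\Xi))$ and $\|b\|\leq2cL$. Therefore
$$|\alpha(z)|=|\alpha(\sigma\iota z)|=|\delta\alpha(\sigma b)|\leq2cR^2L,$$
which is false for large $L$.
\end{proof}

The next proof adapts the arguments of \cite{rez} and \cite{ko1} to models.

\begin{prop}\label{closed}
$G$ has no model with $X$ compact.
\end{prop}

\begin{proof}
Suppose it has one. By Proposition \ref{T} and \cite{sh}, some unitary representation $\mathcal H$ of $G$ has a nonzero class in reduced $H^1$. Represent it by a closed $1$-form on $X$ with values in the associated flat Hilbert bundle. Under the heat flow this form converges smoothly to a nonzero harmonic form $\eta$.

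The bundle is trivial on each $Z\in\cZ$, and the periods of $\eta$ on $Z$ vanish. By the K\"ahler identities $\eta^{1,0}$ and $\eta^{0,1}$ are closed. As in Lemma \ref{forms}, their periods on $Z$ vanish too. So their classes come from $H^1(G,\mathcal H)$. If $\xi$ is a nonzero one of the two, then $\int\langle\xi\wedge\xi\rangle\wedge\omega^{n-1}\neq0$. Thus $H^2(G,\C)\neq0$. By duality, $H^1(G,\C)=\mathcal B\oplus\bbar{\mathcal B}$ is nonzero.

For $\alpha,\alpha'\in\mathcal B$ we have $\alpha\wedge\alpha'=0$. Otherwise $\alpha\wedge\alpha'\wedge\bbar{\alpha\wedge\alpha'}$ would give a nonzero class in $H^4(G,\C)$. By Lemma \ref{forms}, cup products vanish on $\mathcal B$ and on $\bbar{\mathcal B}$. So all triple products on $H^1(G,\C)$ vanish. But $[\alpha]\cup[\bbar\alpha]\neq0$ for $\alpha\neq0$, contradicting Poincar\'e duality.
\end{proof}

\subsection{The classification}\label{end}

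\begin{theorem}\label{wallthm}
A finitely presented orientable $PD_3$ group that has a model is a $3$-manifold group.
\end{theorem}

\begin{proof}
Suppose that $G$ is a counterexample. Multiplying $X$ by ${\mathbb P}^1$, we may assume $n\geq2$. Deleting from $D$ the components whose meridians die in $G$ gives another model. By Proposition \ref{closed}, some connected component $E$ of the divisor remains.

By Proposition \ref{meridian}(1) and Lemma \ref{cluster}, $P=\rho(\pi_1(V^*))$ embeds in the group of a graph manifold with nonempty boundary. So $P$ has cohomological dimension at most two, and has infinite index in $G$. By Theorem \ref{facts}(5), it acts on a complete CAT(0) space with all nontrivial elements hyperbolic. By Proposition \ref{meridian}(2), $E$ is a fiber of a map $f$ from $\bbar X$ onto a curve.

Each $Z\in\cZ$ is compact, connected and disjoint from $E$, so $f$ is constant on it. Lemma \ref{pencil} gives a finitely generated normal subgroup $N$ such that $G/N$ is the group of an orbicurve with a puncture at $f(E)$. Fibers near $E$ lie in $V^*$. So $N\subset P$, and $P/N$ contains the loop around the puncture. In particular, $N$ is finitely presented by Theorem \ref{facts}(1).

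If $G/N$ were virtually cyclic, it would be finite, or the orbicurve would be $\C^*$ or $\C$ with two cone points of order two. In each case the loop would generate a subgroup of finite index, whereas $P$ has infinite index. Hence $G$ has a subgroup $G'\supset N$ of finite index such that $\Gamma'=G'/N$ is free and non-abelian. Inflation, duality and Shapiro's lemma give
$$H^1(\Gamma',\Z\Gamma')\hookrightarrow H^1(G',\Z\Gamma')\cong H_2(G',\Z\Gamma')\cong H_2(N,\Z).$$
The first group has infinite rank and the last is finitely generated. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (4) implies (1) by Proposition \ref{realize}, and (1) implies (2) and (3). Under (2) or (3), each subgroup of finite index in $G$ is finitely presented and has a model. If $G$ is virtually a $PD_3$ group, apply Theorem \ref{wallthm} to an orientable $PD_3$ subgroup of finite index. Thus $G$ is virtually a $3$-manifold group in all cases, and Theorem \ref{manifold} gives (4).
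\end{proof}

\begin{proof}[Proof of Theorem \ref{pd}]
The listed groups are quasiprojective by Proposition \ref{realize}. Conversely, let $G$ be a quasiprojective $PD_3$ group. It is torsion-free, of cohomological dimension three. If it is virtually abelian, it is the group of a closed flat $3$-manifold by Bieberbach's theorem. Otherwise, in condition (4), $K=\Z$ and $\Gamma$ is the group of a compact aspherical orbicurve. The action on $\Omega\times\R$ constructed in the proof of Theorem \ref{list} is then free and cocompact. Its quotient is a closed aspherical manifold, Seifert-fibered over that orbicurve.
\end{proof}

\begin{thebibliography}{ZZZZZ}

\bibitem[Ar]{ar} D. Arapura, Geometry of cohomology support loci for local systems I. {\em J. Algebraic Geom.} {\bf 6} (1997), 563--597.

\bibitem[ArNo]{an} D. Arapura and M. Nori, Solvable fundamental groups of algebraic varieties and K\"ahler manifolds. {\em Compositio Math.} {\bf 116} (1999), 173--188.

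\bibitem[AFW]{afw} M. Aschenbrenner, S. Friedl and H. Wilton, {\em 3-manifold groups}. European Mathematical Society, 2015.

\bibitem[BGM]{bgm} U. Bader, T. Gelander and N. Monod, A fixed point theorem for $L^1$ spaces. {\em Invent. Math.} {\bf 189} (2012), 143--148.

\bibitem[BaSa]{bs} U. Bader and R. Sauer, Uniform waist inequalities in codimension two for manifolds with Kazhdan fundamental group. {\em Preprint}.

\bibitem[BiMj]{bm} I. Biswas and M. Mj, Quasiprojective three-manifold groups and complexification of three-manifolds. arXiv:1402.6418.

\bibitem[BMS]{bms} I. Biswas, M. Mj and H. Seshadri, Three manifold groups, K\"ahler groups and complex surfaces. {\em Commun. Contemp. Math.} {\bf 14} (2012), 1250038.

\bibitem[BrHa]{bh} M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[Cas]{castel} F. Castel, Centralisateurs d'\'el\'ements dans les $PD(3)$-paires. {\em Comment. Math. Helv.} {\bf 82} (2007), 499--517.

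\bibitem[Cat]{cat} F. Catanese, Fibred K\"ahler and quasi-projective groups. {\em Adv. Geom.}, special issue (2003), S13--S27.

\bibitem[De]{de} P. Deligne, Th\'eorie de Hodge II. {\em Publ. Math. IH\'ES} {\bf 40} (1971), 5--57.

\bibitem[DPS]{dps} A. Dimca, S. Papadima and A. Suciu, Quasi-K\"ahler groups, 3-manifold groups, and formality. {\em Math. Z.} {\bf 268} (2011), 169--186.

\bibitem[DiSu]{ds} A. Dimca and A. Suciu, Which 3-manifold groups are K\"ahler groups? {\em J. Eur. Math. Soc.} {\bf 11} (2009), 521--528.

\bibitem[Din]{din} P. Dingoyan, A factorisation theorem for curves with vanishing self-intersection. arXiv:1405.3593.

\bibitem[FrSu]{fs} S. Friedl and A. Suciu, K\"ahler groups, quasi-projective groups, and 3-manifold groups. {\em J. Lond. Math. Soc.} {\bf 89} (2014), 151--168.

\bibitem[He]{hempel} J. Hempel, {\em 3-Manifolds}. Ann. of Math. Stud. 86, Princeton University Press, 1976.

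\bibitem[Ko1]{ko1} D. Kotschick, Three-manifolds and K\"ahler groups. {\em Ann. Inst. Fourier} {\bf 62} (2012), 1081--1090.

\bibitem[Ko2]{ko2} D. Kotschick, K\"ahlerian three-manifold groups. arXiv:1301.1311.

\bibitem[Le]{leeb} B. Leeb, 3-manifolds with(out) metrics of nonpositive curvature. {\em Invent. Math.} {\bf 122} (1995), 277--289.

\bibitem[LiTa]{lt} P. Li and L.-F. Tam, Symmetric Green's functions on complete manifolds. {\em Amer. J. Math.} {\bf 109} (1987), 1129--1154.

\bibitem[Mi]{min} I. Mineyev, Bounded cohomology characterizes hyperbolic groups. {\em Q. J. Math.} {\bf 53} (2002), 59--73.

\bibitem[NaRa]{nr} T. Napier and M. Ramachandran, The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds. {\em J. Amer. Math. Soc.} {\bf 11} (1998), 375--396.

\bibitem[No]{nori} M. Nori, Zariski's conjecture and related problems. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 16} (1983), 305--344.

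\bibitem[Os]{osin} D. Osin, Peripheral fillings of relatively hyperbolic groups. {\em Invent. Math.} {\bf 167} (2007), 295--326.

\bibitem[Pe]{pe} J. V. Pereira, Fibrations, divisors and transcendental leaves. {\em J. Algebraic Geom.} {\bf 15} (2006), 87--110.

\bibitem[Re]{rez} A. Reznikov, Structure of K\"ahler groups, I: second cohomology. arXiv:math/9903023.

\bibitem[Ru]{rudd} C. G. Rudd, Property (T) and Poincar\'e duality in dimension three. {\em Preprint}.

\bibitem[Sh]{sh} Y. Shalom, Rigidity of commensurators and irreducible lattices. {\em Invent. Math.} {\bf 141} (2000), 1--54.

\bibitem[Si]{si} C. Simpson, Local systems on proper algebraic $V$-manifolds. {\em Pure Appl. Math. Q.} {\bf 7} (2011), 1675--1759.

\bibitem[Wa]{wall} C. T. C. Wall, Poincar\'e duality in dimension 3. {\em Geom. Topol. Monogr.} {\bf 7} (2004), 1--26.

\end{thebibliography}
\end{document}
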